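\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Coded Caching with Arbitrary Placement:\\ An Asymptotic Gap of 1.32 from Two-Dimensional Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
In the basic coded caching network, a server holding $N$ files broadcasts to $K$ users, each of which stores the equivalent of $M$ files.
The scheme of Maddah-Ali and Niesen needs a rate of at most $N/M-1$.
Once the caches may hold arbitrary functions of the files, the best lower bounds, which date from 2017, leave room for a scheme with half that rate.
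We show that no such scheme exists in large systems.
When $M$, $N/M$ and $KM/N$ all grow, every scheme, linear or not, needs a rate of at least $0.758\,N/M$.
The multiplicative gap in this regime thus falls from $2$ to less than $1.32$.
For any fixed cache fraction $M/N$, the gap is at most $1.46$ in the limit of many users and files.
The proof builds on the sliding-window converse that Hachem, Karamchandani and Diggavi devised for content with several popularity levels.
We slide a window of caches and a window of broadcasts independently of each other, and combine the resulting inequalities with an explicit weight function.
Whether the remaining gap can be closed is left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Video accounts for much of the load on access networks, and storing content near its consumers is one of the few remedies that needs no extra bandwidth.
Maddah-Ali and Niesen \cite{MN14,MN15} discovered that storage is especially valuable on a broadcast link, where one coded transmission can serve many users with different requests.
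If each user stores $M$ files' worth of a library of $N$ files, then a broadcast of the size of $N/M-1$ files satisfies all the users, however many there are.

Whether this rate can be substantially improved is the basic open question of the area.
The answer is known when the caches hold plain bits of the files \cite{YMA18,WTP20}.
However, caches may also hold coded content, and this does lower the rate when they are small \cite{CFL16,TC18,GV18}.
For unrestricted schemes, Yu, Maddah-Ali and Avestimehr \cite{YMA19} determined the optimal rate to within a factor of $2.00884$.
Their bounds give only about $N/(2M)$ in the regime where coded caching matters most: each cache holds many files but a small fraction of the library, and the caches together could hold the library many times over.
In this regime, coded placement could conceivably halve the rate.

The main contribution of this work is a lower bound that excludes this possibility and limits the saving to less than one quarter.
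Our starting point is a technique from a different problem.
To study content with several popularity levels, Hachem, Karamchandani and Diggavi \cite{HKD} arranged caches and broadcasts on a cycle.
They then alternated between enlarging a window of consecutive variables and conditioning on the files that the window decodes.
In this way the contributions of many cuts, of different sizes, add up in a single bound.
Our network has only one popularity level, but cuts of many sizes can still be made to add up.
The ingredients are:
\textsf{(1)} \emph{Two windows}: caches and broadcasts slide separately, over a request array that looks the same after either shift;
\textsf{(2)} \emph{Artificial levels}: the level of a window is the number of extra files revealed to it, and each decoding step links one level to the next;
and \textsf{(3)} \emph{Weights}: windows of all shapes and levels are combined using a probability density on the plane.

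A notable feature of the argument is that it treats caches and broadcasts symmetrically.
A cache and a broadcast that together decode a file must overlap.
The sliding-window inequalities prevent this overlap from being large at every scale, unless the product $MR$ of the memory and the rate is large.

We do not determine the optimal rate exactly.
We place the ratio of $N/M$ to the optimal rate, asymptotically, between $1$ and $1.318$.

The rest of the paper proceeds as follows.
Section~\ref{sec:model} defines the problem, and Section~\ref{sec:results} states the results.
Section~\ref{sec:preliminaries} collects what we need from the literature.
Section~\ref{sec:windows} constructs the windows, and Section~\ref{sec:converse} turns them into a lower bound.
Section~\ref{sec:discussion} evaluates the bound and discusses its limits, and Section~\ref{sec:related} reviews earlier work.
The proofs are in the appendices.

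\section{Problem setup and notation}\label{sec:model}

A server holds $N$ independent files $W_1,\ldots,W_N$, each uniform on $F$ bits.
An error-free broadcast link connects it to $K$ users.
In the \emph{placement phase}, user $u$ stores $Z_u$, an arbitrary function of the files with at most $MF$ bits.
In the \emph{delivery phase}, each user $u$ requests a file $\mathbf r(u)$.
The server then broadcasts $X^{\mathbf r}$, an arbitrary function of the files and of the request vector $\mathbf r$, with at most $RF$ bits.
User $u$, who knows $\mathbf r$, must recover $W_{\mathbf r(u)}$ from $Z_u$ and $X^{\mathbf r}$.

The pair $(R,M)$ is \emph{achievable} if there are schemes with arbitrarily large $F$ whose error probability tends to zero for every request vector.
The optimal rate is
\[
R^\ast(M)=\inf\{R\ge0:(R,M)\text{ is achievable}\}.
\]
It is nondecreasing in $K$, since extra users can be ignored.
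Table~\ref{tbl:notation} lists the notation.
We write $[x]^+=\max\{x,0\}$ and $[i:j]=\{i,\ldots,j\}$, which is empty if $j<i$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\centering
\caption{Notation}
\label{tbl:notation}
\begin{tabular}{|c|l|}
\hline
$N$, $K$ & Numbers of files and of users\\ \hline
$M$, $R$ & Cache size and broadcast rate, in files\\ \hline
$n$ & Number of files after grouping\\ \hline
$g$, $h$ & Numbers of users and of broadcasts in a group\\ \hline
$a$, $b$ & Numbers of caches and of broadcasts in a window\\ \hline
$c$ & Level of a window\\ \hline
$G(a,b,c)$ & Entropy of the library given a window\\ \hline
\end{tabular}
\end{table}

\subsection{Large systems}\label{sec:large}

Our gap result concerns sequences of systems for which
\begin{equation}\label{eq:large}
M\to\infty,\qquad KM/N\to\infty,\qquad M/N\to\mu\in[0,1).
\end{equation}
The first two limits may be approached arbitrarily slowly, and $K$ may be smaller or larger than $N$.
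When $\mu>0$, they just say that $N$ and $K$ both grow.

\section{Main theoretical results}\label{sec:results}

We first give a family of lower bounds for finite systems, and then compare it with the achievable rate.
Both results involve an absolute constant
\[
\gamma<1.318,
\]
which is defined by an explicit integral in Appendix~\ref{app:weights}.

\subsection{A lower bound for arbitrary schemes}

\begin{theorem}\label{thm:bound}
Let $n\ge2$ and $g,h\ge1$ be integers with $ngh\le N$ and $g\,n^n\le K$.
Then, for every $M\ge0$,
\[
(M+h)\,\bigl(R^\ast(M)+g\bigr)\ \ge\ \frac{(n-\frac12)\,gh}{\gamma}.
\]
\end{theorem}

For instance, if $N\ge2$ and there are enough users, then $g=h=1$ gives $(M+1)(R^\ast(M)+1)\ge(N-\frac12)/\gamma$.
In general, one takes $n$ to be a large constant, $h$ small compared with $M$, and $g$ small compared with $N/M$.
The condition on $K$ then asks only that $KM/N$ exceed a constant.
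The theorem is derived in Sections~\ref{sec:windows} and~\ref{sec:converse}.

\subsection{Approximate optimality of the Maddah-Ali--Niesen scheme}

\begin{theorem}\label{thm:gap}
Along any sequence of systems satisfying \eqref{eq:large}, the gap
\[
\Delta=\limsup\frac{N/M-1}{R^\ast(M)}
\]
is at most $1.46$.
Moreover, if $\mu<1/\gamma$, then
\begin{equation}\label{eq:gap}
\Delta\le\frac{\gamma(1-\mu)}{1-\gamma\mu}.
\end{equation}
In particular, $\Delta\le\gamma<1.318$ when $\mu=0$.
\end{theorem}

For $\mu=0$, the bounds of \cite{YMA19} give $\Delta\le2$.
The proof of Theorem~\ref{thm:gap} is in Appendix~\ref{app:gap}.

\section{Preliminaries}\label{sec:preliminaries}

The rate against which we compare is the following.

\begin{lemma}[Achievable rate \cite{MN15}]\label{lem:ach}
For all $N$ and $K$, and all $M\in(0,N]$, we have $R^\ast(M)\le N/M-1$.
\end{lemma}

For large cache fractions we use an earlier converse.
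The next lemma is its limit for a fixed number of users and a growing library.
It is needed only for the constant $1.46$.

\begin{lemma}[{\cite[Theorem~4]{YMA19}}]\label{lem:yma}
Fix integers $1\le m<K_0$.
If $K\ge K_0$, $N\to\infty$ and $M/N\to\mu$, then
\[
\liminf R^\ast(M)\ \ge\ \frac{2K_0-m+1}{m+1}-\frac{K_0\max\{K_0+1,\,2(K_0-m)\}}{m(m+1)}\,\mu .
\]
\end{lemma}

Finally, we recall the tool used in \cite{HKD}, the sliding-window subset entropy inequality of Jiang, Marukala and Liu \cite{JML14}.
Place random variables on a cycle, and let $e_k$ be the average entropy of $k$ consecutive ones.
The inequality says that $e_k/k$ is nonincreasing.
It follows from $2e_{k+1}\ge e_k+e_{k+2}$, which is submodularity applied to a window and its shift by one position.
We will use this concavity, in two directions.

\section{Two-dimensional sliding windows}\label{sec:windows}

The construction has two steps.
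We first pass to a small library with very many users, and then define the windows in that system.

\subsection{Grouping}

\begin{lemma}[Grouping]\label{lem:group}
Suppose that $(R,M)$ is achievable with $N$ files and $K$ users.
If $n,g,h,K'$ are positive integers with $ngh\le N$ and $gK'\le K$, then $(R/g,M/h)$ is achievable with $n$ files and $K'$ users.
\end{lemma}

From now on, we consider an achievable pair $(R,M)$ for a system with $n\ge2$ files and $n^n$ users.

\subsection{The request array and its windows}

Index the files by $\mathbb Z_n$, and the users by the vectors $u=(u_1,\ldots,u_n)\in\mathbb Z_n^n$.
For $l\in[1:n]$, let $X_l$ be the broadcast sent when every user $u$ requests file $u_l$.
For $i\in[1:n]$, let $Z_i$ denote the cache of the user $(i,i+1,\ldots,i+n-1)$.
Thus
\begin{equation}\label{eq:array}
Z_i\text{ and }X_l\text{ together decode }W_{i+l-1}.
\end{equation}
The caches of the other users are never examined.
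Those users are there so that a set of broadcasts does not distinguish any file, or any user, from the others.

\begin{definition}[Window]\label{def:window}
Let $a,b,c\ge0$ be integers with $a+b+c\le n$.
A \emph{window of type $(a,b,c)$} consists of $a$ consecutive caches $Z_i$, of $b$ consecutive broadcasts $X_l$, and of a set of $a+b+c$ files.
This set must include $W_{i+l-1}$ whenever $Z_i$ and $X_l$ are in the window.
We call $c$ the \emph{level} of the window.
\end{definition}

We measure a window by the entropy that it leaves in the library, averaged over all relabelings of the users and files and divided by $F$.
The precise definition is in Appendix~\ref{app:symmetry}.

\begin{lemma}[Invariance]\label{lem:invariance}
This averaged entropy depends only on the type of the window.
\end{lemma}

Denote it by $G(a,b,c)$.
It vanishes when $a+b+c=n$, and we set it to zero when $a+b+c>n$.

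\begin{lemma}[Window inequalities]\label{lem:window}
For all integers $a,b,c\ge0$,
\begin{align}
G(a,b,c)+G(a+2,b,c)&\ge2\,G(a+1,b,c),\label{eq:slide}\\
G(a,b,c+1)+G(a+1,b+1,c)&\ge G(a+1,b,c)+G(a,b+1,c),\label{eq:decode}\\
G(a,b,c)+G(a+1,b,c+1)&\ge G(a+1,b,c)+G(a,b,c+1).\label{eq:mono}
\end{align}
The inequalities \eqref{eq:slide} and \eqref{eq:mono} also hold with the roles of the first two arguments exchanged.
Furthermore,
\begin{equation}\label{eq:boundary}
0\le G(a,b,c)\le G(0,0,c)=[n-c]^+,\qquad G(a,b,0)\ge n-a(M+1)-b(R+1).
\end{equation}
\end{lemma}

Inequality \eqref{eq:slide} comes from sliding a window.
Inequality \eqref{eq:decode} is the only one that uses decoding, and it moves from level $c$ to level $c+1$.
Lemmas~\ref{lem:group}--\ref{lem:window} are proved in Appendix~\ref{app:windows}.
The next example shows how the two inequalities work together.

\begin{example}
Put $\alpha=n-G(1,0,0)\le M+1$ and $\beta=n-G(0,1,0)\le R+1$.
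Suppose that $n/\alpha$ is an integer and that $G(n/\alpha,0,0)=0$.
This means that the caches exhaust the library as quickly as their size permits, which is the worst case for a bound that conditions on one cache after another.
Then $G(n/\alpha,1,0)=0$ as well, and \eqref{eq:slide} gives $G(1,1,0)\le(1-\alpha/n)(n-\beta)$.
On the other hand, \eqref{eq:decode} gives $G(1,1,0)\ge n+1-\alpha-\beta$.
Hence $\alpha\beta\ge n$, so that $(M+1)(R+1)\ge n$, with no constant lost.
\end{example}

In general, the caches may exhaust different parts of the library at different speeds.
No single window is then enough, and we need to use all of them.

\section{Information-theoretic impossibility results}\label{sec:converse}

By \eqref{eq:decode}, the mixed second difference of $G$ in $a$ and $b$ is at least the entropy of one more file.
We now bound the same quantity from above, on average, using only the convexity \eqref{eq:slide} in each variable.

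Call a function $f:[0,\infty)^2\to\mathbb R$ \emph{admissible} if it is continuous, has bounded support, is bilinear on each cell of a rectangular grid, and is convex in each variable separately.
Here ``bilinear'' means affine in each variable.
We write $f_a$, $f_b$ and $f_{ab}$ for its partial derivatives, which exist off the grid lines.

\begin{lemma}[Weights]\label{lem:weights}
There are nonnegative random variables $A$ and $B$ with a joint density, and with $\E[A]=\E[B]=\sqrt\gamma<\sqrt{1.318}$, such that every admissible $f$ satisfies
\begin{equation}\label{eq:stein}
2\,\E\bigl[f_{ab}(A,B)\bigr]\ \le\ \E\bigl[f(0,0)-f(A,B)+Af_a(A,B)+Bf_b(A,B)\bigr].
\end{equation}
\end{lemma}

This is a statement of calculus, and it is proved in Appendix~\ref{app:weights}.
We apply it to a random window that grows with a time parameter $t$.
The sides of the window are proportional to $\sqrt tA$ and $\sqrt tB$, and its level is Poisson with mean $t$.
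With this choice the terms that link consecutive levels cancel, and the files decoded at all the levels add up.

\begin{lemma}[Sum over the levels]\label{lem:sum}
If $(R,M)$ is achievable with $n\ge2$ files and $n^n$ users, then $\gamma(M+1)(R+1)\ge n-\frac12$.
\end{lemma}

The proof is in Appendix~\ref{app:sum}.
Theorem~\ref{thm:bound} follows by applying Lemma~\ref{lem:sum} to the pair $(R/g,M/h)$ of Lemma~\ref{lem:group}, with $K'=n^n$, and letting $R$ decrease to $R^\ast(M)$.

\section{Discussion and numerical evaluations}\label{sec:discussion}

\subsection{Numerical gap}

Table~\ref{tbl:gap} compares the bounds for a fixed cache fraction $\mu$, in the limit of many users and files.
The earlier bound is $(1+\mu^2)/(2\mu)$, which is the better of the two bounds of \cite{YMA19} for these values of $\mu$.
The new bound is $1/(1.318\mu)-1$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
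\centering
\caption{Limiting rates and gaps, rounded}
\label{tbl:gap}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mu$ & Achievable rate & Earlier bound & New bound & Earlier gap & New gap\\ \hline
$0.20$ & $4$ & $2.6$ & $2.8$ & $1.54$ & $1.43$\\ \hline
$0.10$ & $9$ & $5.1$ & $6.6$ & $1.78$ & $1.37$\\ \hline
$0.05$ & $19$ & $10.0$ & $14.2$ & $1.90$ & $1.34$\\ \hline
$0.01$ & $99$ & $50.0$ & $74.9$ & $1.98$ & $1.32$\\ \hline
\end{tabular}
\end{table}

\subsection{Other settings}

Theorem~\ref{thm:bound} also applies to caches of bounded size.
Suppose that $M$ is fixed, $N\to\infty$ and $K/N\to\infty$.
Taking $h=1$ and $g=\lfloor N/n\rfloor$, and then letting $n$ grow, gives $\liminf R^\ast(M)/N\ge1/(\gamma(M+1))$.

A server can reproduce whatever the users of a device-to-device network transmit, so our lower bounds hold for such networks too.
The scheme of Ji, Caire and Molisch \cite{JCM16} has rate $N/M-1$ when $KM/N$ is a positive integer.
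It is therefore within the factors of Theorem~\ref{thm:gap} of the best device-to-device scheme.

\subsection{What remains open}

Our improvement is asymptotic.
The condition $K\ge g\,n^n$ makes the convergence in $KM/N$ slow, and we do not improve the factor $2.00884$ of \cite{YMA19} uniformly over all parameters.
We also do not know whether $\Delta=1$.
The proof uses only Shannon-type inequalities, and it is possible that they do not suffice to decide this.

\section{Related work}\label{sec:related}

Maddah-Ali and Niesen \cite{MN14} compared their scheme with cut-set bounds and obtained a gap of $12$.
Stronger converses were found in \cite{STC15,GR17,WBW18}, with gaps of $4$ in \cite{GR17} and $2.315$ in \cite{WBW18}.
The closest result to ours is that of Yu, Maddah-Ali and Avestimehr \cite{YMA19}.
Besides the gap of $2.00884$, they proved a gap of $2$ for large libraries, and the exact tradeoff for large libraries with at most five users.
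The factor of $2$ is still the one quoted in recent work \cite{WPCWC26}, and we know of no published improvement in the regime \eqref{eq:large} with $\mu=0$.

Exact results are available for uncoded placement \cite{YMA18,WTP20}, for very small and very large caches \cite{CFL16,GV18,KRJa,KRJb}, and for some small systems \cite{Tian18}.
Cao and Xu \cite{CX20} obtained non-Shannon-type bounds for linear schemes with three files and three users.
Our bounds differ from these in that they concern large systems and place no restriction on the scheme.

The method of alternating a sliding-window inequality \cite{JML14} with decoding steps, over windows made of caches and broadcasts, is due to Hachem, Karamchandani and Diggavi \cite{HKD}.
In their argument, each cache is tied to its own broadcasts, so that a window has a single length.
Their levels are the popularity classes of the model.
Here the two lengths vary independently, and the levels are introduced by the proof.
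Shifted request vectors in which several users ask for the same file already appear in \cite{YMA19}.
Averaging over relabelings is standard \cite{Tian18}, as is merging users and broadcasts into groups.
The integration by parts behind \eqref{eq:stein} is in the spirit of Stein's method \cite{Stein86}.

\begin{thebibliography}{99}

\bibitem{MN14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{MN15}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.

\bibitem{YMA18}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{WTP20}
K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

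\bibitem{CFL16}
Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, 2016.

\bibitem{TC18}
C.~Tian and J.~Chen, ``Caching and delivery via interference elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.

\bibitem{GV18}
J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~10, 2018.

\bibitem{YMA19}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019. arXiv:1702.04563.

\bibitem{HKD}
J.~Hachem, N.~Karamchandani, and S.~Diggavi, ``Content caching and delivery over heterogeneous wireless networks,'' arXiv:1404.6560, 2014.

\bibitem{JML14}
J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

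\bibitem{JCM16}
M.~Ji, G.~Caire, and A.~F. Molisch, ``Fundamental limits of caching in wireless D2D networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016.

\bibitem{STC15}
A.~Sengupta, R.~Tandon, and T.~C. Clancy, ``Improved approximation of storage-rate tradeoff for caching via new outer bounds,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{GR17}
H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{WBW18}
C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{WPCWC26}
J.~Wang, G.~Pang, M.~Cheng, J.~Wu, and X.~Cao, ``Coded caching with linear subpacketization via Hamming distance and linear codes,'' arXiv:2611.37824, 2026.

\bibitem{KRJa}
Vijith Kumar K~P, B.~K. Rai, and T.~Jacob, ``The exact rate memory tradeoff for small caches with coded placement,'' arXiv:2102.04797, 2021.

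\bibitem{KRJb}
Vijith Kumar K~P, B.~K. Rai, and T.~Jacob, ``The exact rate memory tradeoff for large caches with coded placement,'' arXiv:2101.09785, 2021.

\bibitem{Tian18}
C.~Tian, ``Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching,'' \emph{Entropy}, vol.~20, no.~8, 2018.

\bibitem{CX20}
D.~Cao and Y.~Xu, ``Characterizing linear memory-rate tradeoff of coded caching: The $(N,K)=(3,3)$ case,'' arXiv:2005.05548, 2020.

\bibitem{Stein86}
C.~Stein, \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\end{thebibliography}

\appendices

\section{Proof of approximate optimality (Theorem~\ref{thm:gap})}\label{app:gap}

We use Theorem~\ref{thm:bound} in the form
\begin{equation}\label{eq:rate}
R^\ast(M)\ge\frac{(n-\frac12)gh}{\gamma(M+h)}-g .
\end{equation}

\subsection{Regime 1: $\mu=0$}

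Fix an integer $j\ge2$, and take $n=j^2$, $h=\lceil M/j\rceil$ and $g=\lfloor N/(nh)\rfloor$.
Then $ngh\le N$.
Since $M\to\infty$ and $N/M\to\infty$, we have $h\sim M/j$ and $g\sim N/(jM)\to\infty$.
Since $KM/N\to\infty$, the condition $g\,n^n\le K$ eventually holds.
By \eqref{eq:rate},
\[
\liminf\frac MN R^\ast(M)\ \ge\ \frac{1-1/(2j^2)}{\gamma(1+1/j)}-\frac1j .
\]
Letting $j\to\infty$ gives $\Delta\le\gamma$.

\subsection{Regime 2: $\mu>0$}

Here $N\to\infty$ and $K\to\infty$.
Fix $n$, and take $g=1$ and $h=\lfloor N/n\rfloor$.
By \eqref{eq:rate},
\[
\liminf R^\ast(M)\ge\frac{1-1/(2n)}{\gamma(\mu+1/n)}-1 .
\]
Letting $n\to\infty$ gives $\liminf R^\ast(M)\ge1/(\gamma\mu)-1$, which proves \eqref{eq:gap}.

\subsection{Gap for all cache fractions}

The right side of \eqref{eq:gap} increases with $\gamma$.
For $\gamma=1.318$ it increases with $\mu$, and it is below $1.459$ at $\mu=0.232$.
This covers $\mu\le0.232$.

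For larger $\mu$, let $K_0,m\to\infty$ in Lemma~\ref{lem:yma} with $(K_0-m)/m\to x>0$.
We obtain
\[
\liminf R^\ast(M)\ge1+2x-(1+x)\max\{1+x,2x\}\,\mu .
\]
There are three cases.
\begin{itemize}
\item If $0.232\le\mu\le\frac13$, then $x=(1-\mu)/(2\mu)\ge1$ gives the bound $(1+\mu^2)/(2\mu)$.
Thus $\Delta\le2(1-\mu)/(1+\mu^2)<1.458$.
\item If $\frac13\le\mu\le\frac12$, then $x=1$ gives the bound $3-4\mu$.
Since $\mu(3-4\mu)\ge\frac12$ on this interval, $\Delta\le\frac43$.
\item If $\frac12\le\mu<1$, then $x=(1-\mu)/\mu\le1$ gives the bound $(1-\mu)/\mu$, and so $\Delta\le1$.
\end{itemize}
Hence $\Delta\le1.46$ in every case.\qed

\section{Proof of the lower bound on the optimal rate (Theorem~\ref{thm:bound})}\label{app:windows}

\subsection{Proof of the grouping lemma (Lemma~\ref{lem:group})}

Arrange $ngh$ of the files into $n$ arrays of size $g\times h$, and regard each array as one file of $ghF$ bits.
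Form $K'$ disjoint groups of $g$ users, and regard each group as one user with a cache of $gMF$ bits.
When each group requests an array, the server sends $h$ broadcasts of the original scheme.
In the $j$-th of them, the $i$-th member of each group requests entry $(i,j)$ of that group's array, and the users outside the groups request file $1$.
Each group then recovers its array.
In units of the new files, the memory is $M/h$ and the rate is $R/g$.

The error probability, summed over the finitely many request vectors, still tends to zero.
Fix the $N-ngh$ unused files to values for which this sum is at most its average.
The caches and broadcasts are then functions of the $n$ new files alone.\qed

\subsection{Averaged entropies and their invariance (Lemma~\ref{lem:invariance})}\label{app:symmetry}

A permutation $\sigma$ of the users and a permutation $\tau$ of the files act on the names of the variables by
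\[
Z_u\mapsto Z_{\sigma(u)},\qquad W_i\mapsto W_{\tau(i)},\qquad X^{\mathbf r}\mapsto X^{\tau\circ\mathbf r\circ\sigma^{-1}}.
\]
This is a group action, and it maps each decoding triple $(Z_u,X^{\mathbf r},W_{\mathbf r(u)})$ to another such triple.
For a set $\cS$ of names, define
\[
\eta(\cS)=\frac1F\,\E_{\sigma,\tau}\,H\bigl(W_1,\ldots,W_n\bigm|(\sigma,\tau)\cS\bigr)
=n-\frac1F\,\E_{\sigma,\tau}\,H\bigl((\sigma,\tau)\cS\bigr),
\]
where $\sigma$ and $\tau$ are uniform and independent.
There are finitely many sets $\cS$, and $0\le\eta\le n$.
We may therefore pass to a subsequence of schemes along which $\eta$ converges, and we keep the name $\eta$ for the limit.
It has the following properties.
\begin{enumerate}
\item[(P1)] It is invariant under the action, and it is nonincreasing in $\cS$.
\item[(P2)] By submodularity of entropy, $\eta(\cS\cap\cT)+\eta(\cS\cup\cT)\ge\eta(\cS)+\eta(\cT)$.
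\item[(P3)] By Fano's inequality, if $\cS$ contains $Z_u$ and $X^{\mathbf r}$, then adding $W_{\mathbf r(u)}$ to $\cS$ does not change $\eta$.
\item[(P4)] If $\cS$ consists of $a$ caches, $b$ broadcasts and $m$ files, then $n-m-aM-bR\le\eta(\cS)\le n-m$.
\end{enumerate}
The averaged entropy of a window $\cS$ is, by definition, $\eta(\cS)$.

Consider two windows of type $(a,b,c)$.
Let $u^1,\ldots,u^a$ be the users and $l_1,\ldots,l_b$ the broadcast indices of the first, in order.
Let $v^1,\ldots,v^a$ and $l'_1,\ldots,l'_b$ be those of the second.
By \eqref{eq:array}, the $a\times b$ arrays of requests $(u^i_{l_j})$ and $(v^i_{l'_j})$ differ by a constant in $\mathbb Z_n$.
Each window contains the files of its array, and both contain the same number of files.
Hence there is a permutation $\tau$ that maps the files of the first window onto those of the second and satisfies $\tau(u^i_{l_j})=v^i_{l'_j}$ for all $i$ and $j$.

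For each $w\in\mathbb Z_n^b$, the two sets of users
\[
\{u:u_{l_j}=w_j\text{ for all }j\}\qquad\text{and}\qquad\{v:v_{l'_j}=\tau(w_j)\text{ for all }j\}
\]
both have $n^{n-b}$ elements.
Moreover, $u^i$ lies in the first exactly when $v^i$ lies in the second.
The $u^i$ are distinct, and so are the $v^i$.
We can thus choose a permutation $\sigma$ that maps the first set onto the second for every $w$, with $\sigma(u^i)=v^i$ for all $i$.
Then $(\sigma,\tau)$ maps $X_{l_j}$ to $X_{l'_j}$, and hence maps the first window onto the second.
The lemma follows from (P1).\qed

\subsection{Proof of the window inequalities (Lemma~\ref{lem:window})}

Put $m=a+b+c$.
If $m+1\ge n$, the right sides of \eqref{eq:slide}--\eqref{eq:mono} vanish, and there is nothing to prove.
Assume that $m+2\le n$.
Write $\langle I;J;L\rangle$ for the set consisting of the caches $Z_i$ with $i\in I$, the broadcasts $X_l$ with $l\in J$, and the files with indices in $L$.
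Each inequality is an instance of (P2).

For \eqref{eq:slide}, take
\[
\cS=\langle[1:a+1];[1:b];[1:m+1]\rangle,\qquad
\cT=\langle[2:a+2];[1:b];[2:m+2]\rangle .
\]
Both are windows of type $(a+1,b,c)$.
Their intersection is a window of type $(a,b,c)$, and their union is one of type $(a+2,b,c)$.

For \eqref{eq:decode}, let $L=[1:m+2]\setminus\{a+b+1\}$, and take
\[
\cS=\langle[1:a+1];[1:b];L\rangle,\qquad
\cT=\langle[1:a];[1:b+1];L\rangle .
\]
These are windows of types $(a+1,b,c)$ and $(a,b+1,c)$, and their intersection has type $(a,b,c+1)$.
Their union contains $Z_{a+1}$ and $X_{b+1}$, which decode $W_{a+b+1}$.
By (P3) we may add this file, and the result is a window of type $(a+1,b+1,c)$.

For \eqref{eq:mono}, take
\[
\cS=\langle[1:a+1];[1:b];[1:m+1]\rangle,\qquad
\cT=\langle[1:a];[1:b];[1:m]\cup\{m+2\}\rangle .
\]
Their types are $(a+1,b,c)$ and $(a,b,c+1)$.
The intersection and the union have types $(a,b,c)$ and $(a+1,b,c+1)$.

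Since \eqref{eq:array} is symmetric in $i$ and $l$, the same choices work with caches and broadcasts exchanged.
Finally, \eqref{eq:boundary} follows from (P4) when the arguments of $G$ sum to at most $n$, and it is immediate otherwise.\qed

\subsection{Summing over the levels (Lemma~\ref{lem:sum})}\label{app:sum}

Let $G^{(c)}$ be the function on $[0,\infty)^2$ that agrees with $G(\cdot,\cdot,c)$ at integer points and is bilinear on each unit square.
By \eqref{eq:slide} and its mirror image, $G^{(c)}$ is admissible.
It is identically zero for $c\ge n$.

Consider the unit square whose lower left corner is the integer point $(i,l)$.
On its interior, \eqref{eq:decode} gives
\begin{align*}
G^{(c)}_{ab}&=G(i,l,c)-G(i+1,l,c)-G(i,l+1,c)+G(i+1,l+1,c)\\
&\ge G(i,l,c)-G(i,l,c+1).
\end{align*}
By \eqref{eq:mono} and its mirror image, the maximum of $G^{(c)}-G^{(c+1)}$ over the square is attained at $(i,l)$.
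Put $D^{(c)}=G^{(c)}(0,0)-G^{(c)}$, which is nonnegative by \eqref{eq:boundary}.
Then, for $0\le c<n$ and off the grid lines,
\begin{equation}\label{eq:pde}
G^{(c)}_{ab}\ \ge\ G^{(c)}-G^{(c+1)}\ =\ 1-D^{(c)}+D^{(c+1)} .
\end{equation}

Fix $\lambda>0$, and let $(A,B)$ be as in Lemma~\ref{lem:weights}.
For $t>0$, put $P_t=(\lambda\sqrt tA,\ \sqrt tB/\lambda)$ and
\[
v_c(t)=t^{-1/2}\,\E\bigl[D^{(c)}(P_t)\bigr]\ge0 .
\]
The function $D^{(c)}$ is Lipschitz and vanishes at the origin.
The pair $(A,B)$ has a density and finite means.
Hence $v_c$ is bounded and continuously differentiable on $(0,\infty)$, and we may differentiate under the expectation.

Apply \eqref{eq:stein} to the admissible function $f(a,b)=G^{(c)}(\lambda\sqrt t\,a,\sqrt t\,b/\lambda)$.
We have
\begin{gather*}
\E[f_{ab}]=t\,\E\bigl[G^{(c)}_{ab}(P_t)\bigr],\qquad \E[f(0,0)-f]=\sqrt t\,v_c,\\
\E[Af_a+Bf_b]=-2t\,\frac{d}{dt}\bigl(\sqrt t\,v_c\bigr)=-\sqrt t\,v_c-2t^{3/2}v_c' .
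\end{gather*}
Together with \eqref{eq:pde}, this yields
\begin{equation}\label{eq:ode}
-v_c'\ \ge\ t^{-1/2}\,\E\bigl[G^{(c)}_{ab}(P_t)\bigr]\ \ge\ t^{-1/2}-v_c+v_{c+1},\qquad0\le c<n .
\end{equation}

Let $p_c(t)=e^{-t}t^c/c!$ and $V=\sum_{c=0}^{n-1}p_cv_c\ge0$.
We have $p_c'=p_{c-1}-p_c$, with $p_{-1}=0$, and $v_n=0$.
So \eqref{eq:ode} gives
\[
V'=\sum_{c=0}^{n-1}p_c\,(v_c'-v_c+v_{c+1})\le-t^{-1/2}\sum_{c=0}^{n-1}p_c .
\]
Integrating over $(0,\infty)$, we get
\begin{equation}\label{eq:lower}
V(0^+)\ \ge\ \sum_{c=0}^{n-1}\frac{\Gamma(c+\frac12)}{c!}\ =\ \frac{2\,\Gamma(n+\frac12)}{\Gamma(n)}\ \ge\ 2\sqrt{n-\tfrac12}.
\end{equation}
The equality follows by induction on $n$.
The last step uses log-convexity, in the form $\Gamma(n)^2\le\Gamma(n-\frac12)\Gamma(n+\frac12)$.

On the other hand, \eqref{eq:boundary} gives $D^{(0)}(a,b)\le a(M+1)+b(R+1)$ at integer points, and hence everywhere.
The terms of $V$ with $c\ge1$ vanish as $t\to0$.
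Therefore
\begin{equation}\label{eq:upper}
V(0^+)\le\sqrt\gamma\,\Bigl(\lambda(M+1)+\frac{R+1}{\lambda}\Bigr).
\end{equation}
Choosing $\lambda=\sqrt{(R+1)/(M+1)}$ and comparing \eqref{eq:lower} with \eqref{eq:upper} proves the lemma.\qed

\section{Construction of the weights (Lemma~\ref{lem:weights})}\label{app:weights}

We define the density, prove \eqref{eq:stein}, and then bound the mean.

\subsection{The density}

For $u\ge0$, let
\[
Q(u)=\frac2\pi\int_0^{\pi/2}e^{-u\cos^2\phi}\,d\phi=\sum_{j\ge0}\binom{2j}{j}\frac{(-u)^j}{4^j\,j!},
\qquad U(u)=-uQ'(u)\ge0 .
\]
Comparing coefficients shows that $2uQ''+2(1+u)Q'+Q=0$, that is,
\begin{equation}\label{eq:U}
U'=\tfrac12Q-U .
\end{equation}
Thus $U'(0)=\frac12$ and $(e^uU')'=\frac12e^uQ'\le-\frac14$.
It follows that $U'$ has exactly one zero $u_0>0$, and that it is positive before $u_0$ and negative after it.
Put $Q_0=Q(u_0)$.
By \eqref{eq:U}, $U(u_0)=Q_0/2$.

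Define
\[
\rho(y)=\begin{cases}1,&y^2\le u_0,\\[2pt] \dfrac{4u_0y^2}{(y^2+u_0)^2},&y^2\ge u_0,\end{cases}
\qquad\qquad
\psi(x,y)=\rho\bigl(\max\{x,y\}\bigr)\,\bigl[U'(xy)\bigr]^+ .
\]
The function $\rho$ is nonincreasing and continuously differentiable, and $\psi$ is symmetric and continuous.
Let $\bar U(u)=U(\min\{u,u_0\})$.
For $x\le y$,
\begin{equation}\label{eq:H}
\int_0^x\psi(x',y)\,dx'=\rho(y)\,\bar U(xy)/y .
\end{equation}
Under $\psi$, the larger coordinate therefore has density
\begin{equation}\label{eq:p}
p(y)=\frac{2\rho(y)\bar U(y^2)}{y}=\begin{cases}-2y\,Q'(y^2),&y^2\le u_0,\\[2pt]\dfrac{4u_0Q_0\,y}{(y^2+u_0)^2},&y^2\ge u_0.\end{cases}
\end{equation}
The two pieces have masses $1-Q_0$ and $Q_0$, so $\psi$ is a probability density.
Let $(A,B)$ have this density, let $C(x,y)=\Pr[A\le x,B\le y]$, and let $S=\max\{A,B\}$.
By \eqref{eq:p},
\begin{equation}\label{eq:tail}
1-C(y,y)=\Pr[S>y]=\begin{cases}Q(y^2),&y^2\le u_0,\\[2pt]\dfrac{2u_0Q_0}{y^2+u_0},&y^2\ge u_0.\end{cases}
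\end{equation}
In particular, $\E[S]$ is finite.
We define $\gamma=\E[A]^2$.

\subsection{Proof of \eqref{eq:stein}}

An admissible function satisfies $f(a,b)=\int_a^\infty\!\int_b^\infty f_{ab}(x,y)\,dy\,dx$.
By Fubini's theorem, the right side of \eqref{eq:stein} minus the left side equals
\begin{equation}\label{eq:kernel}
\iint f_{ab}(x,y)\,\Lambda(x,y)\,dx\,dy,\qquad\text{where }\Lambda=1-C-xC_x-yC_y-2\psi .
\end{equation}
The kernel $\Lambda$ is symmetric and continuous.
By symmetry, it suffices to show that the part of \eqref{eq:kernel} over $\{x\le y\}$ is nonnegative.

For $0\le x\le y$, let $T(x,y)=\int_0^x\Lambda(x',y)\,dx'$.
Note that $C_y$ is the integral in \eqref{eq:H}.
Hence
\begin{equation}\label{eq:T}
T(x,y)=x\bigl(1-C(x,y)\bigr)-\frac{\rho(y)}{y}\,\Theta(xy),\qquad\text{where }\Theta(u)=2\bar U(u)+\int_0^u\bar U .
\end{equation}
For $u\le u_0$, \eqref{eq:U} gives $\Theta'=Q-U=(uQ)'$.
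For $u\ge u_0$, we have $\Theta'=Q_0/2$.
Thus
\begin{equation}\label{eq:Theta}
\Theta(u)=\begin{cases}uQ(u),&u\le u_0,\\[2pt]\frac12Q_0\,(u+u_0),&u\ge u_0.\end{cases}
\end{equation}
From \eqref{eq:tail}, \eqref{eq:T} and \eqref{eq:Theta}, we find that
\begin{equation}\label{eq:Tzero}
T(0,y)=T(y,y)=0\qquad\text{for all }y>0 .
\end{equation}

Next, we show that $T_y\ge0$.
Differentiating \eqref{eq:T} and writing $u=xy$,
\[
\frac{y^2}{\rho(y)}\,T_y=\Bigl(1-\frac{y\rho'(y)}{\rho(y)}\Bigr)\Theta(u)-u\bigl(\bar U(u)+\Theta'(u)\bigr).
\]

\emph{Case 1: $u\le u_0$.}
Here $u(\bar U+\Theta')=uQ=\Theta$.
The expression equals $-y\rho'\Theta/\rho$, which is nonnegative.

\emph{Case 2: $u\ge u_0$.}
Here $y^2\ge u\ge u_0$, and so
\[
1-\frac{y\rho'(y)}{\rho(y)}=\frac{3y^2-u_0}{y^2+u_0}\ge\frac{3u-u_0}{u+u_0}.
\]
Since $\bar U+\Theta'=Q_0$, the expression is at least $\frac12Q_0(3u-u_0)-uQ_0=\frac12Q_0(u-u_0)\ge0$.

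Case~1 and \eqref{eq:Tzero} also show that $T$ vanishes for $y^2\le u_0$, so there is no singularity at the origin.

Suppose first that $f$ is smooth, has bounded support, and is convex in each variable.
Integrate by parts in $x$ and then in $y$.
The boundary terms vanish by \eqref{eq:Tzero}, and we obtain
\[
\iint_{x\le y}f_{ab}\,T_x=-\iint_{x\le y}f_{aab}\,T=\iint_{x\le y}f_{aa}\,T_y\ \ge\ 0 .
\]
If $f$ is admissible, apply this to the average of the translates $f(a+\epsilon\xi,\,b+\epsilon\xi')$, where $(\xi,\xi')$ has a smooth density supported in $(0,1)^2$.
This average is smooth and convex in each variable.
As $\epsilon\to0$, its mixed derivative converges to $f_{ab}$ almost everywhere, stays bounded, and is supported in a fixed bounded set.
Dominated convergence completes the proof of \eqref{eq:stein}.

\subsection{The value of $\gamma$}

Let $I(y)=\int_0^y(y-x)\psi(x,y)\,dx=\int_0^yC_y(x,y)\,dx$.
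The identity $T(y,y)=0$ says that $y\Pr[S>y]=p(y)+yI(y)$.
By symmetry,
\[
\E[A]=\iint_{x\le y}(x+y)\,\psi=\int_0^\infty\bigl(y\,p(y)-I(y)\bigr)dy=\int_0^\infty\frac{p(y)}{y}\,dy,
\]
where the last step uses $\int y\,p(y)\,dy=\int\Pr[S>y]\,dy$.
We substitute \eqref{eq:p} and use $\int_1^\infty(1+s^2)^{-2}ds=\frac\pi8-\frac14$.
This gives
\[
\sqrt\gamma=\kappa(u_0),\qquad\text{where }\ \kappa(u)=\int_0^u\frac{-Q'(w)}{\sqrt w}\,dw+\Bigl(\frac\pi2-1\Bigr)\frac{Q(u)}{\sqrt u}.
\]
On $(0,u_0]$ we have $Q/2\ge U$, and therefore
\[
u^{3/2}\kappa'(u)=U-\Bigl(\frac\pi2-1\Bigr)\Bigl(U+\frac Q2\Bigr)\le(3-\pi)\,U\le0 .
\]
It thus suffices to check that $u_0\ge\frac32$ and that $\kappa(\frac32)^2<1.318$.

Let $t_j=\binom{2j}{j}(3/8)^j/j!$, so that $t_0=1$ and $t_{j+1}=\frac{3(2j+1)}{4(j+1)^2}\,t_j$.
To six decimal places, $t_1,\ldots,t_8$ are
\[
0.75,\quad0.421875,\quad0.175781,\quad0.057678,\quad0.015573,\quad0.003569,\quad0.000710,\quad0.000125 .
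\]
The three series below alternate, and their terms decrease in absolute value from $j=2$ on.
Their partial sums up to $j=7$ and $j=8$ give
\begin{gather*}
0.5410<Q(\tfrac32)=\sum_{j\ge0}(-1)^jt_j<0.5412,\qquad
U(\tfrac32)=\sum_{j\ge1}(-1)^{j-1}j\,t_j<0.2644,\\
\sqrt{\tfrac32}\int_0^{3/2}\frac{-Q'(w)}{\sqrt w}\,dw=\sum_{j\ge1}(-1)^{j-1}\frac{2j}{2j-1}\,t_j<1.0967 .
\end{gather*}
By \eqref{eq:U}, $U'(\frac32)>0.2705-0.2644>0$, and so $u_0>\frac32$.
Finally,
\[
\gamma\le\kappa(\tfrac32)^2<\tfrac23\,(1.0967+0.5708\cdot0.5412)^2<1.318 .
\]
This completes the proof of Lemma~\ref{lem:weights}.\qed

\end{document}
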